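\documentclass[prd,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\ap}{\alpha'}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Linking Instantons of the Heterotic String at Finite Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct worldsheet instantons in which one heterotic string opens up and passes over another. Jackson found none in the Harvey-Liu model at infinite coupling, and conjectured that the repulsion of like charges would support them at finite coupling. We work at real Euclidean momenta, with recoil included and self-interactions omitted. For like charges we prove that complex instantons of every linking number exist at weak coupling, and at all couplings once the momenta are large. We also prove that at sufficiently large finite coupling no repulsion is needed: instantons exist even for a neutral string, and their action tends to the Harvey-Liu phase. For a neutral string of zero momentum we give them in closed form.
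\end{abstract}

\maketitle

\section{Introduction}

A charge carried around a tube of flux returns with a phase, although no force has acted on it \cite{AB}. In 2+1 dimensions this phase turns bosons and fermions into anyons \cite{Wilczek}. Its counterpart in 3+1 dimensions arises when a particle threads a closed string in the presence of a coupling $B\wedge F$ \cite{Aneziris,Bergeron}.

Heterotic compactifications with a pseudoanomalous $U(1)$ contain this coupling \cite{DSW}. Harvey and Liu \cite{HL} suggested that a string could collect the phase by swelling, passing over a second string and shrinking again, and that a small violation of spin-statistics would result. Jackson \cite{J1} searched for the corresponding instanton. He took the coupling to infinity, where the interaction reduces to a linking number, and showed that his Bogomol'nyi equations have no nontrivial solution. He then conjectured that solutions appear at finite coupling $g$ if the strings carry charges with $qQ>0$, at a radius $R\sim\sqrt{g^2qQ\ap}$ where repulsion balances tension. The review \cite{J2} repeats the conjecture and explores its consequences on the assumption that solutions exist. We know of no later construction.

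In this paper we construct the instantons, keeping the mutual forces of the two strings at finite coupling and omitting their self-interactions. We prove the conjecture at weak and at strong coupling for fixed momenta, and at every coupling for large momenta. At weak coupling we confirm the estimated radius and find its coefficient. At strong coupling the solutions exist even for $Q=0$, the case treated in \cite{J1}, so the negative result found there is special to strictly infinite coupling. The new ingredient is that a linking number of finite width exerts a force. This force is imaginary, and it holds the string open at a complex radius.

\section{The Instanton Action}

We use the model of \cite{J1} in four Euclidean dimensions. The first string $X(\tau,\sigma)$ has charge $Q$ under the $U(1)$ field $A$, carried by the holomorphic current $Q/z$ with $z=e^{\tau+i\sigma}$. The second string is treated as a particle $Y(l)$ of charge $q$. The gauge action and the couplings to it are
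\begin{align*}
S_{gauge}&=\int d^4x\left[\frac{F^2}{4g^2}+\frac{H^2}{12g_B^2}\right]+i\theta\int B\wedge F,\\
S_{source}&=i\int_X B+\frac{iQ}{2\pi}\int d\tau\,d\sigma\,A\cdot(\partial_\tau+i\partial_\sigma)X+iq\int dl\,A\cdot\dot Y .
\end{align*}
Here $g_B=c_0g/\sqrt{\ap}$, and the value of the numerical constant $c_0$ will play no role. The real momenta $k_1,k_2$ enter through the conditions $\partial_\tau X\to\ap k_1$, $\partial_\sigma X\to0$ and $\dot Y\to\ap k_2$ at both ends of the trajectories.

As in the force balance of \cite{J1}, we keep only the interaction that is bilinear in the sources of the two strings. We thus omit the self-interactions, which diverge for thin sources, and the term $A\wedge dA$ in $H$. The Discussion describes a limit in which this truncation is formally exact.

The bilinear term is the coupling of the first string to the fields of the second. Write $\int B\wedge F=\int d^4x\,h\cdot A$, where $h$ is the divergence-free vector dual to $H$. With the particle current $j$ as source, the field equations in Lorenz gauge are $h=-i\theta g_B^2A$ and $-\partial^2A=-ig^2(\theta h+j)$. The fields therefore have mass
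\[
m=|\theta|\,g\,g_B=c_0|\theta|g^2/\sqrt{\ap},
\]
and they are given by
\[
A=-ig^2q\,\mathcal A,\qquad h=-\frac q\theta\,m^2\mathcal A,\qquad \mathcal A(x)=\int dl\,\dot Y\,D(x-Y),\qquad D(Z)=\frac{mK_1(m\sqrt{Z^2})}{4\pi^2\sqrt{Z^2}} .
\]
Put $Z=X-Y$ and $D_0=1/4\pi^2Z^2$. With a suitable orientation of spacetime the effective action is
\begin{align}
S={}&\frac1{4\pi\ap}\int d\tau\,d\sigma\left[(\partial_\tau X-\ap k_1)^2+(\partial_\sigma X)^2\right]+\frac1{2\ap}\int dl\,(\dot Y-\ap k_2)^2\nonumber\\
&+\frac{g^2qQ}{2\pi}\int d\tau\,d\sigma\,dl\;D(Z)\,\dot Y\cdot(\partial_\tau+i\partial_\sigma)X+\frac{iq}{\theta}N_m,\label{S}\\
N_m={}&\int d\tau\,d\sigma\,dl\;\det\big(\nabla(D-D_0),\partial_\tau Z,\partial_\sigma Z,\partial_lZ\big).\label{Nm}
\end{align}
The same combination of Yukawa and linking terms is known from the Abelian Higgs model \cite{PWZ,ACPZ}.

The $D_0$ term in (\ref{Nm}) is the linking number. For separated strings it is the only interaction left at $m=\infty$. It has no variation, so in that limit $X$ is harmonic, and the boundary conditions force it to be a straight line. This is the obstruction met in \cite{J1}. It was argued there that giving the linking number a finite width would not help. However, $\nabla^2(D-D_0)=m^2D$, and Stokes' theorem gives
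\begin{equation}\label{dN}
\delta N_m=m^2\int d\tau\,d\sigma\,dl\;D(Z)\det\big(\delta Z,\partial_\tau Z,\partial_\sigma Z,\partial_lZ\big),
\end{equation}
which does not vanish.

Since $N_m$ enters (\ref{S}) with a factor $i$, we allow complex trajectories, as is customary for string and worldline saddle points \cite{GM,DD}. All dot products are bilinear and square roots are principal. By an \emph{instanton} we mean a finite-action solution of the equations of motion of (\ref{S}) with nonzero linking number, on which $Z^2$ avoids $(-\infty,0]$.

Fix an integer $N\ge1$, the constants $\theta\ne0$, $q\ne0$ and $Q$, the angle $0<\chi<\pi/2$ between $k_1$ and $k_2$, and the ratio $\nu=|k_1|/|k_2|$. The value $\nu=0$ stands for a second string too heavy to recoil. We will show that an instanton of linking number $N$ exists in each of the following cases.
\begin{enumerate}
\item[(i)] \emph{For $qQ>0$, any $k_1\neq0$, and all sufficiently small $g>0$. Its radius obeys}
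\begin{equation}\label{Rweak}
R^2=\frac{g^2qQ\,\ap\cot\chi}{4\pi N}\,\big(1+o(1)\big),\qquad g\to0 .
\end{equation}
\item[(ii)] \emph{For any $Q$, any $k_1\ne0$, and all sufficiently large finite $g$. As $g\to\infty$, its radius tends to zero and $S\to iqN/\theta$.}
\item[(iii)] \emph{For $qQ>0$ and every $0<g<\infty$, provided $|k_1|$ exceeds a threshold that does not depend on $g$.}
\end{enumerate}
Negative linking numbers follow by a reflection, which amounts to $\theta\to-\theta$.

\section{Reduction to the Radius}

Place $k_1$ and $k_2$ in the 34-plane. For vectors in this plane write $v^\perp=(v_4,-v_3)$ and $v\wedge v'=v\cdot v'^\perp$, and arrange that $k_1\wedge k_2>0$. We look for a circular string coaxial with the plane,
\[
X=\big(\rho(\tau)\cos N\sigma,\ \rho(\tau)\sin N\sigma,\ x(\tau)\big),\qquad Y=\big(0,0,y(l)\big).
\]
It suffices to vary $\rho$, $x$ and $y$, for the following reasons. Rotational symmetry confines the force on $Y$ to the 34-plane, and makes the force on $X$ independent of $\sigma$ in the rotating frame. The vector $\mathcal A$ lies in the 34-plane and is rotation invariant, so its field strength annihilates the azimuthal direction $\partial_\sigma X$. Hence the term $i\partial_\sigma X$ in (\ref{S}) exerts no force, and the rest of that coupling exerts no azimuthal force. The variation (\ref{dN}) also vanishes for azimuthal $\delta Z$. For the remaining variations it reads
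\[
\delta N_m=2\pi Nm^2\int d\tau\,dl\;D\,\rho\,\big[\delta\rho\;\dot x\wedge\dot y-\dot\rho\,(\delta x-\delta y)\wedge\dot y\big].
\]

Choose a length $\ell$, and set $(\rho,x,y)=\ell\,(r,\xi,\eta)$, $s=\ap|k_1|\tau/\ell$ and $t=\ap|k_2|l/\ell$. The dimensionless parameters are
\[
\eps=\frac{N\ell}{\ap|k_1|},\qquad \mu=m\ell,\qquad \beta=\frac{g^2qQ\ap}{N\ell^2},\qquad\lambda=\frac{2\pi q\ap m}{\theta\ell}.
\]
From now on we write $\Delta=\xi(s)-\eta(t)$, $u=\sqrt{r^2+\Delta^2}$, and
\[
D=\frac{\mu K_1(\mu u)}{4\pi^2u},\qquad E=\frac1u\frac{dD}{du}=-\frac{\mu^2K_2(\mu u)}{4\pi^2u^2}.
\]
The equations of motion become
\begin{equation}\label{eom}
r''-\eps^2r=-\eps P(s),\qquad \xi''=\eps\,U(s),\qquad \eta''=\eps\nu\,V(t),
\end{equation}
with the forces
\begin{align*}
P&=-\int dt\;r\,\big[\beta E\;\xi'\cdot\eta'+i\lambda\mu D\;\xi'\wedge\eta'\big],\\
U&=\int dt\;\Big\{\beta E\big[(\xi'\cdot\eta')\Delta-(\Delta\cdot\xi'+rr')\eta'\big]-i\lambda\mu D\,rr'\,\eta'^\perp\Big\},\\
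V&=\int ds\;\Big\{-\beta E\big[(\xi'\cdot\eta')\Delta-(\Delta\cdot\eta')\xi'\big]+i\lambda\mu D\,rr'\,\eta'^\perp\Big\}.
\end{align*}
At infinity we require $r\to0$, $\xi'\to n_1$ and $\eta'\to n_2$, where $n_i=k_i/|k_i|$. Note that $\xi'\cdot U=r'P$ and $\eta'\cdot V=0$. The worldsheet stress tensor and $\dot Y^2$ therefore keep their free values, so solutions obey the same Virasoro constraints as the free trajectories.

For small $\eps$ the loop hardly changes while the particle passes through it, as in the eikonal picture of string scattering \cite{ACV}. We turn this into an exact construction by a Lyapunov-Schmidt reduction, solving first for everything except the radius $R=\ell a$.

\emph{Bounds on the forces.} Let $a$ range over a closed disc contained in a region $|\arg a|\le\varphi<\pi/2$, $|a|\ge a_{\min}>0$, and let $0\le\eps\le1$. The positive constants $c$, $C$ and $\delta$ below depend only on $\varphi$, $a_{\min}$, $\chi$ and $\nu$.

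The unknown is a collection $\Psi=(w,p,v_1,v_2)$ of bounded continuous complex functions on $[0,\infty)$, with the supremum norm. It defines a configuration by
\[
r=e^{-\eps|s|}\big(a+w(|s|)\big),\qquad \xi'=n_1+v_1(|s|),\qquad\eta'=n_2+v_2(|t|),\qquad \xi(0)=\eta(0)=0 .
\]
In the forces we replace $r'$ by $\operatorname{sgn}(s)\,p(|s|)$. Then $P$ is even, while $U$ and $V$ are odd.

Let $r_0=ae^{-\eps|s|}$ and $\Delta_0=n_1s-n_2t$. The vector $\Delta_0$ is real, and
\[
\Delta_0^2\ge(1-\cos\chi)(s^2+t^2),\qquad |r_0^2+\Delta_0^2|\ge\cos\varphi\,\big(|r_0|^2+\Delta_0^2\big).
\]
For $\|\Psi\|\le\delta$ we have $|r-r_0|\le C\delta|r_0|$ and $|\Delta-\Delta_0|\le C\delta|\Delta_0|$. Hence $u^2=(r_0^2+\Delta_0^2)(1+O(\delta))$. Fixing $\delta<1$ small enough, we obtain
\begin{equation}\label{sector}
\re u\ge c|u|,\qquad |u|\ge c\,(|r|+|\Delta|),\qquad |u|^2\ge c\,(1+s^2+t^2).
\end{equation}
In particular the complex trajectories never reach the branch cut of the propagator.

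Let $\kappa$ be an upper bound for
\[
(|\beta|+|\lambda|)\,\big(|\zeta^2K_1(\zeta)|+|\zeta^2K_2(\zeta)|\big),\qquad\zeta=\mu u,
\]
valid for all $s$, $t$, $a$ and $\Psi$ as above, and for the given $\eps$ and all smaller values. Both Bessel terms are bounded in the sector (\ref{sector}), so $\kappa=C(|\beta|+|\lambda|)$ is always allowed. By definition $|\beta E|\le\kappa|u|^{-4}$ and $|\lambda\mu D|\le\kappa|u|^{-3}$. Setting $M=(1+\kappa)(1+\max|a|)$, we find
\begin{equation}\label{bound}
\big|\text{integrands of }e^{\eps|s|}P,\ U\text{ and }V\big|\le\frac{CM}{(1+s^2+t^2)^{3/2}} .
\end{equation}
Thus $e^{\eps|s|}|P|$ and $|U|$ are at most $CM/(1+s^2)$, and $|V|\le CM/(1+t^2)$. All these quantities are holomorphic in $a$ and $\Psi$.

\emph{The fixed point.} For $\eps>0$ and $s,t\ge0$ consider the integral equations
\begin{align}
w(s)&=-e^{\eps s}\int_s^\infty d\bar s\,\sinh[\eps(\bar s-s)]\,P(\bar s),& v_1(s)&=-\eps\int_s^\infty d\bar s\,U(\bar s),\nonumber\\
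p(s)&=-\eps ae^{-\eps s}+\eps\int_s^\infty d\bar s\,\cosh[\eps(\bar s-s)]\,P(\bar s),& v_2(t)&=-\eps\nu\int_t^\infty d\bar t\,V(\bar t).\label{fix}
\end{align}
Put $\heps=\eps(1+|\ln\eps|)$, so that $\int_0^\infty ds\,\min(1,\eps s)/(1+s^2)\le C\heps$. By (\ref{bound}), the right sides of (\ref{fix}) have norm at most $CM\heps$ on the ball $\|\Psi\|\le\delta$. Cauchy's estimate, applied along complex lines in this ball, bounds their Lipschitz constant on the ball $\|\Psi\|\le\delta/2$ by $CM\heps$ as well.

If $M\heps\le c$, they therefore define a contraction of the smaller ball. Its fixed point satisfies
\begin{equation}\label{small}
\|\Psi\|\le CM\heps,\qquad |v_1(s)|\le\frac{CM\eps}{1+s},\qquad|v_2(t)|\le\frac{CM\eps\nu}{1+t}.
\end{equation}
It is holomorphic in $a$, being a uniform limit of holomorphic iterates.

Differentiating (\ref{fix}) shows that $p=r'$ for $s>0$ and that (\ref{eom}) holds for $s,t>0$, with the required behavior at infinity. By parity the same is true for $s,t<0$. The two halves join into a $C^2$ solution when $p(0)=0$, that is, when
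\begin{equation}\label{Feps}
\mathcal F_\eps(a)\equiv a-\int_0^\infty ds\,\cosh(\eps s)\,P(s)=0 .
\end{equation}

\emph{The equation for the radius.} We simplify the integral in (\ref{Feps}) in two steps. First we set $\Psi=0$. By (\ref{bound}), (\ref{small}) and Cauchy's estimate, this changes it by at most $CM^2\heps$.

Next we set $\eps=0$. At $\Psi=0$ the integrand of $P$ depends on $\eps$ only through $r_0$, so $\partial_\eps$ acts on it as $-|s|\,a\,\partial_a$. Cauchy's estimate in the direction of constant $w$ shows that $\partial_a$ preserves the bound (\ref{bound}). Including the factor $\cosh\eps s$, the second step therefore changes the integrand by at most $CM^2\min(1,\eps|s|)\,(1+s^2+t^2)^{-3/2}$. The integral again changes by at most $CM^2\heps$.

What remains is elementary, because $ds\,dt=d^2\Delta_0/\sin\chi$ and
\begin{equation}\label{K0}
\int d^2\Delta_0\;D\Big(\sqrt{a^2+\Delta_0^2}\Big)=\frac{K_0(\mu a)}{2\pi},\qquad\re a>0 .
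\end{equation}
We arrive at
\begin{equation}\label{F}
|\mathcal F_\eps(a)-\mathcal F(a)|\le CM^2\heps,\qquad
\mathcal F(a)=a-\frac{\beta\cot\chi}{4\pi}\,\mu K_1(\mu a)+\frac{i\lambda}{4\pi}\,\mu aK_0(\mu a).
\end{equation}
Suppose that $M\heps\le c$, that $\mathcal F$ has a zero in the disc, and that $|\mathcal F|>CM^2\heps$ on its boundary. By Rouch\'e's theorem $\mathcal F_\eps$ then has a zero, which gives an exact solution of (\ref{eom}). Its action is finite by (\ref{sector}) and (\ref{small}).

\emph{The linking number.} On our ansatz, (\ref{Nm}) reads
\[
N_m=2\pi N\int ds\,dt\,\left(E+\frac1{2\pi^2u^4}\right)r\,\big[r\,\xi'\wedge\eta'-r'\Delta\wedge\eta'\big].
\]
The term without $E$ is the linking number, and it is the integral of the exact form
\[
-\frac N{2\pi}\,d\left(\frac{\Delta_3\,d\Delta_4-\Delta_4\,d\Delta_3}{u^2}\right).
\]
On a large circle in the $(s,t)$-plane, $r$ is bounded and $\Delta=\Delta_0+o(|\Delta_0|)$, with $v_1$ and $v_2$ tending to zero at infinity. Since $\Delta_0$ winds once clockwise, Stokes' theorem gives exactly $N$. The same calculation applies to the real parts of $X$ and $Y$, so these too link $N$ times.

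\emph{The action.} For $\ell=1/m$ it is convenient to write $\mathcal F=a\,[1-W(a)]$, where
\begin{equation}\label{W}
W(a)=b\,\frac{K_1(a)}a-i\Lambda K_0(a),\qquad b=\frac{g^2qQ\ap m^2\cot\chi}{4\pi N},\qquad\Lambda=\frac{q\ap m^2}{2\theta}.
\end{equation}
We evaluate $S-iqN/\theta$ in units of $N/\ap m^2$. By (\ref{eom}), the terms in $\rho$ alone give
\[
\frac1{2\eps}\int ds\,(r'^2+\eps^2r^2)=\int_0^\infty ds\,rP=a^2+O(M^2\heps).
\]
The last step uses (\ref{Feps}) and the bound $|r-a\cosh\eps s|\le|w|+C|a|e^{\eps s}\min(1,\eps s)$. The kinetic terms of $x$ and $y$ are $O(M^2\eps)$ by (\ref{small}). The interactions give
\[
\int ds\,dt\,\Big\{\beta D\;\xi'\cdot\eta'+i\lambda E\,r\,\big[r\,\xi'\wedge\eta'-r'\Delta\wedge\eta'\big]\Big\}.
\]
For $\mu=1$ this integrand obeys the bound (\ref{bound}), so the same two steps reduce it to (\ref{K0}). Altogether
\begin{equation}\label{action}
S=\frac{iqN}\theta+\frac N{\ap m^2}\Big[a^2+2bK_0(a)-2i\Lambda aK_1(a)+O(M^2\heps)\Big].
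\end{equation}
As a check, the derivative of the explicit terms in the bracket is $2\mathcal F(a)$.

\section{Instanton Solutions}

\emph{Weak coupling.} Let $qQ>0$ and choose $\ell^2=g^2qQ\ap\cot\chi/4\pi N$, so that $\beta\cot\chi=4\pi$. As $g\to0$ we have $\eps=O(g)$, $\lambda=O(g)$ and $\mu=O(g^3)$. On the disc $|a-1|\le1/2$ the constant $M$ stays bounded, and (\ref{F}) gives $\mathcal F_\eps\to a-1/a$ uniformly. Hence $\mathcal F_\eps$ has a zero for all small $g$, and this zero tends to $1$. This proves (i).

\emph{Strong coupling.} Let $Q$ be arbitrary and take $\ell=1/m$. As $g\to\infty$ we have $\eps=O(g^{-2})$, $|\Lambda|\propto g^4$ and $b=O(g^6)$. Define $L>0$ and $a_*$ by
\[
\Big|\frac bL-i\Lambda\Big|\sqrt{\frac\pi{2L}}\;e^{-L}=1,\qquad a_*=L+i\arg\Big(\frac bL-i\Lambda\Big).
\]
The left side of the first equation decreases from infinity to zero, so $L$ is unique. Moreover $L\to\infty$ and $L=O(\ln g)$. On the disc $|a-a_*|\le1$, the large-argument form of $K_0$ and $K_1$ gives
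\begin{equation}\label{Wlarge}
W(a)=e^{-(a-a_*)}\big(1+O(1/L)\big).
\end{equation}
The two terms of $W$ cannot cancel here, since $b/L$ is real and $i\Lambda$ is imaginary.

The couplings are now large, so we need a better choice of $\kappa$. For large $L$ we have $\re(a+w)^2\ge(L-2)^2-(\pi+2)^2\ge(L-3)^2$. Also $\re\Delta^2\ge cs^2$. It follows that, for large $g$,
\[
(\re u)^2\ge\re u^2\ge(L-3)^2-2\eps L^2|s|+cs^2\ge(L-3)^2-\eps^2L^4/c\ge(L-4)^2 .
\]
Together with (\ref{sector}) this gives $|u^2K_1(u)|+|u^2K_2(u)|\le CL^{3/2}e^{-L}$. The definition of $L$ gives $|\beta|+|\lambda|\le CL^{3/2}e^L$. We may therefore take $\kappa=CL^3$, so that $M\le CL^4$ and $M^2\heps\to0$.

By (\ref{F}) and (\ref{Wlarge}), $\mathcal F_\eps/a$ approaches $1-e^{-(a-a_*)}$ uniformly on the disc. An instanton therefore exists for all large $g$, with $mR=a_*+o(1)$. The bracket in (\ref{action}) is $O(L^2)$, so
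\[
R=O\!\left(\frac{\ln g}{g^2}\right),\qquad S=\frac{iqN}\theta+O\!\left(\frac{\ln^2g}{g^4}\right).
\]
This proves (ii).

\emph{Intermediate coupling.} We keep $\ell=1/m$. The main task is to show that $W(a)=1$ has a root with $\re a>0$ for every $b>0$ and every real $\Lambda$. We will follow a root of $W(a)=\Gamma$ as $\Gamma$ decreases from infinity, and show that it cannot escape across the imaginary axis.

On the lower half of that axis, $a=-i\omega$ with $\omega>0$,
\[
\frac2\pi W=\Big(\Lambda J_0+\frac{b}{\omega}Y_1\Big)+i\Big(\Lambda Y_0-\frac b\omega J_1\Big),
\]
where $J_n$ and $Y_n$ are the Bessel functions of $\omega$. We use two consequences of Nicholson's formula (\cite{Watson}, \S\S13.73--13.74): the functions $J_0^2+Y_0^2$ and $\omega(J_1^2+Y_1^2)$ have negative derivative for $\omega>0$. The first says that $J_0J_1+Y_0Y_1>0$. In particular $J_1$ and $Y_0$ have no common zero.

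At a point where $W$ is real we can therefore write $(\Lambda,b/\omega)=T\,(J_1,Y_0)$ with $T$ real. At such a point
\begin{equation}\label{cross}
\frac2\pi W=T\,(J_0J_1+Y_0Y_1),\qquad\frac2\pi\frac{d\im W}{d\omega}=T\,(Y_0J_2-J_1Y_1).
\end{equation}
The last factor is positive. To see this, note that the recurrence relations give
\[
\frac d{d\omega}\Big[\omega^2(Y_0J_2-J_1Y_1)\Big]=-2\omega J_1Y_1,
\]
and that the bracket vanishes at $\omega=0$. Write $J_1=\mathcal M\sin\vartheta$ and $Y_1=-\mathcal M\cos\vartheta$, with $\vartheta(0)=0$. The Wronskian gives $d\vartheta/d\omega=2/(\pi\omega\mathcal M^2)$, and so
\[
\omega^2(Y_0J_2-J_1Y_1)=\frac\pi2\int_0^{\vartheta(\omega)}d\vartheta\;(\omega\mathcal M^2)^2\sin2\vartheta>0 .
\]
The inequality holds because the weight $(\omega\mathcal M^2)^2$ is decreasing, so each positive arch of the sine outweighs the negative arch after it.

If $W>0$, then $T>0$ by (\ref{cross}), and hence $\re W'(a)=-d\im W/d\omega<0$. No sign was assumed for $\Lambda$. Complex conjugation, which reverses $\Lambda$, gives the same conclusion on the upper half of the axis. Thus
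\begin{equation}\label{inward}
\re W'(a)<0\quad\text{at every nonzero imaginary $a$ where $W(a)>0$.}
\end{equation}

Let $\Omega$ be the set of positive values taken by $W$ in $\re a>0$. It is open. We claim that it also contains the limit $\Gamma>0$ of any strictly decreasing sequence of its elements $\Gamma_n=W(a_n)$. In the closed half-plane, $W\to0$ at infinity and $|W|\to\infty$ at the origin. A subsequence of the $a_n$ therefore converges to a finite $a\ne0$ with $W(a)=\Gamma$. If $a$ were imaginary, then
\[
a_n-a=\frac{\Gamma_n-\Gamma}{W'(a)}\,\big(1+o(1)\big)
\]
would have negative real part by (\ref{inward}), a contradiction. So $\re a>0$, as claimed.

It follows that $\Omega$ contains every positive number below any of its elements. For $b>0$ we have $1/W=(a^2/b)(1+o(1))$ near the origin. Rouch\'e's theorem on the disc of center $\sqrt{b/\Gamma}$ and radius $\frac12\sqrt{b/\Gamma}$ then shows that all large $\Gamma$ lie in $\Omega$. Hence $\Omega=(0,\infty)$, and in particular $W=1$ has a root.

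Now let $qQ>0$. The proofs of (i) and (ii) involve $|k_1|$ only through $\eps$, which decreases as $|k_1|$ grows. There are therefore couplings $g_-<g_+$ such that instantons exist for all $g$ outside $[g_-,g_+]$ and all $|k_1|\ge1/\sqrt{\ap}$. For each $g$ in this interval, choose a closed disc in $\re a>0$ that contains a zero of $\mathcal F$ and has none on its boundary. The same disc works for nearby $g$, so by compactness finitely many discs suffice. On these $M$ is bounded, and $|\mathcal F|$ is bounded below on their boundaries. Since $\eps=N/(\ap m|k_1|)$, a single sufficiently large threshold for $|k_1|$ makes (\ref{F}) applicable throughout $[g_-,g_+]$. This proves (iii).

The argument also gives a definite sufficient coupling for a neutral string. Let $b=0$, and let $\omega_0\approx0.894$ be the first zero of $Y_0$. Then $W$ equals $\frac\pi2|\Lambda|J_0(\omega_0)$ at one of the points $\pm i\omega_0$, and by (\ref{inward}) slightly smaller values belong to $\Omega$. Neutral instantons therefore exist at large momenta whenever $|\Lambda|>2/(\pi J_0(\omega_0))\approx0.79$.

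\emph{A solution in closed form.} For $Q=0$ and $k_1=0$ no smallness assumption is needed. With $\ell=1/m$ and $s=N\tau$, the equations (\ref{eom}) hold with $\eps=\mu=1$ and $\beta=0$. We try the round sphere familiar from the problem of prescribed mean curvature \cite{BC},
\[
r=a\sech s,\qquad\xi=a\tanh s\;n_2^\perp,\qquad\eta=n_2t .
\]
Here $u^2=a^2+t^2$ does not depend on $s$, so $V=0$ and the particle does not recoil. Using $\int dt\,D=e^{-a}/4\pi a$, we find
\[
P=-i\Lambda ae^{-a}\sech^3s,\qquad U=i\Lambda ae^{-a}\sech^2s\,\tanh s\;n_2^\perp .
\]
On the other hand $r''-r=-2a\sech^3s$ and $\xi''=-2a\sech^2s\tanh s\;n_2^\perp$. Both equations reduce to $2+i\Lambda e^{-a}=0$, which has roots with $\re a>0$ when $|\Lambda|>2$.

The kinetic action is $2NR^2/\ap$. The flux of $H$ through the ball gives $N_m=N[1-(1+a)e^{-a}]$, first for real $a$ and then by analytic continuation. For every $N$ and every branch of the logarithm we thus have an exact instanton with
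\begin{equation}\label{sphere}
mR=\ln\frac\Lambda{2i},\qquad S=\frac{iqN}\theta+\frac{2N}{\ap m^2}\Big[(1+mR)^2+1\Big].
\end{equation}

\section{Discussion}

The solutions explain why the search in \cite{J1} came up empty. At strong coupling the radius is of order $m^{-1}\ln|\Lambda|$. It exceeds the width $1/m$ of the flux tube, so the loop encloses nearly all of the flux and acquires the full phase $qN/\theta$. Yet it tends to zero as $m\to\infty$. If that limit is taken first, the instanton has already collapsed onto the worldline. At weak coupling the situation is reversed: $mR=O(g^3)$, the loop lies deep inside the flux tube, and it is held open by electrostatic repulsion as Jackson anticipated.

Our results are statements about the action (\ref{S}). This action is unchanged by $(g^2,q,\theta)\to(g^2/n,\,nq,\,n\theta)$, whereas the self-interactions of the first string scale as $1/n$. If the second string is too heavy to recoil, its own self-interaction is a constant. Its fields $A$ and $h$ then both point along the worldline, so they also solve the field equations with $A\wedge dA$ included. The truncation is therefore formally exact for $\nu=0$ and $n\to\infty$. For charges of order one it remains an assumption of the model.

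Some questions remain open. For like charges we have not treated intermediate coupling at momenta below the threshold in (iii). We have also not continued the solutions to Lorentzian momenta, computed their fluctuation determinants, or determined which of them lie on the contour of the path integral. When $|R|$ is below the string length, fluctuations are likely to be important.

\section{Experimental Bounds}

Searches for forbidden X-ray transitions in copper \cite{RS,VIP2} limit the probability of a violation of the Pauli principle to less than $10^{-28}$. Whether such low-energy tests could see worldsheet instantons was thought to depend on whether the action scales with energy, as in the estimate $e^{-1/\ap E^2}$ of \cite{HL}, or with fixed parameters, as suggested in \cite{J1,J2}. For the saddle points found here the second alternative holds. The action (\ref{sphere}) is finite at zero momentum, and the leading terms of (\ref{action}) do not depend on the magnitude of either momentum.

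We do not convert this into an experimental bound. Doing so would require the missing determinants. It would also require showing that the phase affects exchange statistics, which does not follow from the existence of an instanton: an interaction that treats identical particles symmetrically preserves the permutation symmetry of their state \cite{MG}.

\section{Conclusion}

We have shown that the linking instantons proposed by Harvey and Liu exist as complex solutions of the two-string action at finite coupling. For like charges they exist at weak coupling, with the radius conjectured by Jackson, and at every coupling when the momenta are large. At large finite coupling they exist whatever the charge of the first string, and their action tends to the linking phase. Their contribution to string amplitudes can now be studied by expanding around definite saddle points, for which the sphere (\ref{sphere}) is the simplest starting point.

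\end{document}
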